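# Skorokhod embedding in bounded time: a characterisation for all one-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the laws that can be embedded in a one-dimensional diffusion by a bounded stopping time, and determine the smallest possible bound up to a universal constant factor. The speed measure and the target law are arbitrary. For Brownian motion the answer is a pair of sums of squared quantile increments.

## 1. Introduction

Let $X$ be a one-dimensional diffusion started at $0$, and let $\mu$ be a law with distribution function $F$. Put
$$T^*(\mu)=\inf\{T:\ X_\tau\sim\mu\text{ for some stopping time }\tau\le T\}.$$
We allow randomised stopping times. This makes no difference whenever Root's embedding is available, since it minimises $\mathbb E(\tau-t)^+$ for every $t$ [14]. In that case $T^*$ is the height of Root's barrier.

Ankirchner, Hobson and Strack [2] characterised the laws that have finite embeddings and those that have integrable embeddings. For bounded embeddings they obtained only separate necessary and sufficient conditions. The best previous results are as follows.

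* **Sufficient conditions.** For Brownian motion, $T^*\le L^2$ if $\mu$ is a centred, monotone $L$-Lipschitz image of the standard Gaussian law (Ankirchner and Strack [3]). Extensions to diffusions, under structural assumptions on the coefficients, are in [1, 2]. Eldan [10] treats uniformly log-concave laws, compactly supported log-concave laws, and densities bounded above and below on a compact interval. Bayraktar and Bernhardt [5] show that Root's barrier is finite and continuous if $\mu$ is atomless and its density is locally bounded below.
* **A necessary condition.** For $dX=\eta(X)dW$, at interior points of the support one must have
$$\limsup_{\varepsilon\downarrow0}\,-\varepsilon^2\log\mu(x-\varepsilon,x+\varepsilon]\le\tfrac{\pi^2}{8}T^*\eta^*(x)^2,\tag{1}$$
where $\eta^*$ is the upper semicontinuous envelope of $\eta$ [2, 3].
* **Implicit reformulations.** The question is equivalent to an obstacle or optimal stopping problem [8, 9, 11], and to a Strassen-type family of inequalities [6].

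To my knowledge, no explicit necessary and sufficient condition was known, even for Brownian motion and compactly supported laws. We give one for every time-homogeneous diffusion. Throughout, $c$ and $C$ are universal positive constants, and $a\asymp b$ means $cb\le a\le Cb$, with infinite values allowed.

### Brownian motion

Let $Q(q)=\inf\{y:F(y)\ge q\}$, $\hat q=\min(q,1-q)$ and $s_n=\min(2^ns,\frac12)$. Define
$$\mathsf L=\sup_{0<q<1}\ \sum_{n\ge1}\big(Q(q+2^{-n}\hat q)-Q(q-2^{-n}\hat q)\big)^2,$$
$$\mathsf M=\sup_{0<s\le1/2}\ \sum_{n\ge1}\frac{(Q(s_n)-Q(s))^2+(Q(1-s)-Q(1-s_n))^2}{n^2}.$$

**Theorem 1.** *For Brownian motion and every centred law $\mu$,*
$$T^*(\mu)\asymp\mathsf L+\mathsf M.$$

**Corollary 2.** *Let $X$ be Brownian motion.*

1. *Let $\mu$ be centred and supported on $[a,b]$. If $\inf_{I\subset[a,b]}\mu(I)/|I|^\gamma>0$ for some $\gamma$, the infimum being over intervals, then $T^*<\infty$. Such a law can be singular or purely atomic.*
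2. *Let $\mu$ have density proportional to $e^{-V(|y|)}$ on $[-1,1]$, where $V:(0,1]\to[0,\infty)$ is nonincreasing. Then $T^*<\infty$ if and only if $\int_0^1rV(r)\,dr<\infty$.*

For $V(r)=r^{-2}/\log(e/r)$ the left side of (1) vanishes at every point, yet there is no bounded embedding.

### General diffusions

Drift can be removed by the scale function [2, §6]. So let $X$ be a regular diffusion in natural scale on an open interval $\mathbb I\ni0$, absorbed at any endpoint it reaches. Its generator is $\frac{d}{dm}\frac d{dy}$, where the speed measure $m$ is any Radon measure of full support on $\mathbb I$. For $dX=\eta(X)dW$ we have $m(dy)=2\eta(y)^{-2}dy$.

Let $\mu\ne\delta_0$ have a finite mean $\bar\mu$, not necessarily zero, and set
$$w(y)=\tfrac12\Big(\int|z-y|\,\mu(dz)-|y|+|\bar\mu|\Big),\qquad U=\{w>0\}.$$
The function $w$ is $1$-Lipschitz, with $w''=\mu-\delta_0$ and $\inf w=0$. On each side of $0$ it is convex and nonincreasing in $|y|$. We assume $U\subset\mathbb I$. This assumption and the finite mean are necessary even for an integrable embedding [2].

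For an interval $I\Subset\mathbb I$, let $\lambda_1(I)<\lambda_2(I)<\cdots$ be the Dirichlet eigenvalues of $-\frac d{dm}\frac d{dy}$. Put $\theta(I)=1/\lambda_1(I)$, with $\theta(\emptyset)=0$. We write $\lambda_n(x,y)$ and $\theta(x,y)$ for the interval with endpoints $x,y$, in either order. On each side of $x$, let $\psi_\alpha(x,\cdot)$ solve $\psi''=\alpha\psi\,m$, with value $0$ and outward slope $1$ at $x$.

We define three quantities.

* **Mean time.** $\mathcal I=\int w\,dm$. For centred $\mu$ this is the integrability functional of [2].
* **Tails.** For $x\in U\setminus\{0\}$, let $y(\alpha)$ maximise $\psi_\alpha(x,y)/w(y)$ over $y$ between $0$ and $x$. In case of ties take the maximiser closest to $0$. Set
$$\mathcal T(x)=\int_0^\infty\sum_{n\ge1}\frac{d\alpha}{\big(\alpha+\lambda_n(x,y(\alpha))\big)^2},\qquad\mathcal T=\sup_x\mathcal T(x).$$
* **Holes.** Let $\Delta_x(y)=\int_x^y(F(z)-F(x))\,dz\ge0$. For $x\in U$ and $p>0$, let $I_k(x,p)$ be the interior of the largest interval containing $x$ on which $2^k\Delta_x(y)\le p|y-x|\le w(y)$. Set
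$$\mathcal H=\sup_{x\in U,\ p>0}\ \sum_{k\ge1}\theta\big(I_k(x,p)\big).$$

**Theorem 3.** *With constants independent of both the diffusion and the target,*
$$T^*(\mu)\asymp\mathcal I+\mathcal T+\mathcal H.$$
*In particular, $\mu$ has a bounded embedding if and only if $\mathcal I$, $\mathcal T$ and $\mathcal H$ are finite.*

The theorem covers sticky points, and non-centred targets for strict local martingales. We do not optimise the constants.

An embedding must accumulate expected local time $w(y)$ at each point $y$. Section 3 shows that a fixed fraction of this can be accumulated everywhere in time of order $\mathcal I+\mathcal T$. Sections 4 and 5 show that finishing the job is governed by $\mathcal H$.

Sums of reciprocal eigenvalues also occur in sufficient conditions for extinction in heat equations with absorption, beginning with Kondratiev and Véron. In that setting Belaud and Shishkov [7] found the Dini condition of Corollary 2 to be sufficient. The increasing truncation levels of Section 5 follow De Giorgi's method.

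## 2. Preliminaries

Write $H_y$ for hitting times, $H_I$ for exit times, and $B(x,r)=(x-r,x+r)$. Let $L^y$ be half the semimartingale local time. It is the occupation density with respect to $m$, and $\varphi(X)-\int L^y\varphi''(dy)$ is a local martingale when $\varphi$ is a difference of convex functions.

### Spectral facts

The Green function of $I=(a,b)$ is $G_I(y,z)=(y\wedge z-a)(b-y\vee z)/(b-a)$. Put
$$\operatorname{tr}_\alpha(I)=\sum_n\frac1{\alpha+\lambda_n(I)},\qquad\operatorname{tr}(I)=\operatorname{tr}_0(I)=\int_IG_I(y,y)\,m(dy).$$
Each $1/\lambda_n(I)$ increases with $I$ and is continuous in the endpoints. We use the classical formulas [12, 13]
$$\psi_\alpha(x,y)=|y-x|\prod_n\Big(1+\frac\alpha{\lambda_n(x,y)}\Big),\qquad\mathbb E_y[e^{-\alpha H_z};H_z<H_x]=\frac{\psi_\alpha(x,y)}{\psi_\alpha(x,z)}.\tag{2}$$
The second holds for $y$ between $x$ and $z$ and $\alpha>-\lambda_1(x,z)$. Comparing Laplace transforms gives the following consequence.

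**(F)** Let $\alpha\ge0$. Weight $\mathbb P_y$ by $e^{-\alpha H_z}1_{\{H_z<H_x\}}$ and normalise. Put $a_n=\alpha+\lambda_n(x,z)$ and $a_n'=\alpha+\lambda_n(x,y)$. Then $H_z$ is distributed as a sum of independent variables, the $n$th being $0$ with probability $a_n/a_n'$ and otherwise exponential of rate $a_n$. Its mean is $M=\operatorname{tr}_\alpha(x,z)-\operatorname{tr}_\alpha(x,y)$, and its variance is $\sum(a_n^{-2}-a_n'^{-2})\le2M/\alpha$.

**Lemma 4.** *If $x\in[a,b]$ and $r=\min(x-a,b-x)$, then*
$$\theta(a,b)\le25\max\{\theta(a,x),\ \theta(x,b),\ \theta(B(x,r/2))\}.$$

*Proof.* Assume $r>0$. Let $\varphi\in H^1_0(a,b)$ have $\|\varphi'\|_2=1$, so that $\varphi(x)^2\le r$. The function $\varphi_0(y)=\varphi(x)(1-2|y-x|/r)^+$ has $\|\varphi_0'\|_2\le2$. The difference $\varphi-\varphi_0$ vanishes at $x$, and its derivative has norm at most $3$. Apply Rayleigh's principle to both pieces and the triangle inequality in $L^2(m)$. ∎

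### The optimal stopping problem

Let $A=\int L^y\mu(dy)$. Since $w(X)-A+L^0$ is a martingale, we can define
$$u_t(y)=\inf_{\sigma\le t}\mathbb E_y\big[L^0_\sigma+w(X_\sigma)1_{\{\sigma<t\}}\big],$$
$$v_t(y)=w(y)-u_t(y)=\sup_{\sigma\le t}\mathbb E_y\big[w(X_t)1_{\{\sigma=t\}}-A_\sigma\big].$$
The link between this problem and Root's embedding is known [8, 9, 11]. We include a proof in the generality needed here.

**Proposition 5.**

(a) *The function $u$ is continuous and nondecreasing in $t$, and $0\le u\le w$.*

(b) *There is an embedding bounded by $T$ if and only if $u_T=w$.*

(c) *We have $\int u_t\,dm\le t$. For $z\ge0$ we have $\int(y-z)^+u_t(y)\,m(dy)\le tw(z)$, and symmetrically for $z\le0$.*

*Proof.* For a stopping time $\tau$ put $\hat u_t(y)=\mathbb E_0L^y_{t\wedge\tau}$. The kernel $g_t(y,z)=\mathbb E_yL^z_{t^+}$ is symmetric, so $\hat u_t(y)=g_t(y,0)-\mathbb Eg_{t-\tau}(y,X_\tau)$. Let $X'$ be an independent copy of the diffusion started at $y$. Its strong Markov property at a stopping time $\sigma\le t$ gives
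$$\hat u_t(y)=\mathbb E\big[L^0_\sigma(X')+\hat u_{t-\sigma}(X'_\sigma)\big]-\mathbb E\big[L^{X_\tau}_{\sigma\wedge(t-\tau)^+}(X')\big].\tag{3}$$

First suppose that $\mu$ is centred, with finite support $y_0<\dots<y_{N+1}$ in $\mathbb I$. Consider $\tau=\inf\{t:t\ge R(X_t)\}$, where $R=\infty$ off the support and $R(y_0)=R(y_{N+1})=0$. By regularity of points, $\tau$ is almost surely continuous at each fixed value of $(R(y_i))_{1\le i\le N}\in[0,\infty]^N$. Hence $e_i=w(y_i)-\hat u_\infty(y_i)$ is continuous on this cube. It is positive when $R(y_i)=0$.

Brouwer's theorem therefore gives an $R$ with $e_i=0$ when $R(y_i)<\infty$, and $e_i\ge0$ otherwise. At nodes of the second kind the stopped law has no mass, so the piecewise affine function $w-\hat u_\infty$ is locally convex there. It follows that $\hat u_\infty=w$. This $\tau$ is Root's embedding.

Now (3) gives $\hat u\le u$. For $\sigma=t\wedge\inf\{s:t-s\ge R(X'_s)\}$, the last term of (3) vanishes because $\tau\ge R(X_\tau)$. Also $\hat u_{t-\sigma}(X'_\sigma)=w(X'_\sigma)$ on $\{\sigma<t\}$. Thus $\hat u=u$. This proves (a) in the present case. The occupation formula proves (c), since $\mathbb E\int_0^{t\wedge\tau}(X_s-z)^+ds\le t\,\mathbb E(X_\tau-z)^+$.

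In general, approximate $w(y)+|y|/2$ from below by maxima of $|y|/2$ and finitely many strict affine minorants with slopes in $(-\frac12,\frac12)$. This gives $w^n\uparrow w$, where each $w^n$ belongs to a law of the kind just treated, with Root time $\tau_n$. For $t\le T$,
$$0\le u_t(y)-u^n_t(y)\le\mathbb E_y\sup_{s\le T}(w-w^n)(X_s)\to0.$$
Each $u^n_t$ is $1$-Lipschitz, so (a) and (c) pass to the limit.

If $u_T=w$, the laws $(u_T^n)''+\delta_0$ of $X_{T\wedge\tau_n}$ converge to $\mu$. The randomised stopping times bounded by $T$ form a compact set on which the law of $X_\tau$ is continuous [4]. So one of them embeds $\mu$.

Conversely, let $\tau\le T$ embed $\mu$. Tanaka's formula for the bounded function $(\cdot-y)^+-(\cdot-y')^+$ shows that $\hat u_T=w+b$ for a constant $b$. Since $\inf w=0$, we have $b\ge0$. Then (3) gives $w+b\le u_T+b$. ∎

We use the standard Snell envelope property:
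$$v_t(y)\ge\mathbb E_y[v_{t-\sigma}(X_\sigma)-A_\sigma]\qquad(\sigma\le t),\tag{4}$$
with equality if $\sigma\le\sigma^*=t\wedge\inf\{s:v_{t-s}(X_s)=0\}$.

Write $\Delta=\Delta_x$, so that $\Delta''=\mu$. Let $I\Subset U$, $\sigma\le t\wedge H_I$ and $0\le\gamma\le1$. Then
$$(v_t-\Delta)(y)\ge\mathbb E_y(v_{t-\sigma}-\Delta)(X_\sigma),\tag{5}$$
$$(v_t-\gamma\Delta)(y)\le\mathbb E_y(v_{t-\sigma}-\gamma\Delta)^+(X_\sigma),\tag{6}$$
$$v_t\le\gamma w\ \text{ implies }\ v_{t+s}\le\gamma v_s.\tag{7}$$
Here (5) restates (4). For (6) and (7), use equality in (4) at $\sigma\wedge\sigma^*$ and $s\wedge\sigma^*$ respectively.

The function $f=w-\Delta$ satisfies $f''=-\delta_0$. It is therefore concave, and affine on each side of $0$.

Let $\mathcal B$ be the least number such that $\mathcal I\le\mathcal B$ and $\int(y-z)^+w\,dm\le\mathcal Bw(z)$ for all $z\ge0$, together with the mirror inequality. By Proposition 5(c), $u_t\ge\gamma w$ implies $\mathcal B\le t/\gamma$.

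**Lemma 6.** *If $J\Subset U$ is an interval on which $\Delta_x\le w/2$, then $\operatorname{tr}(J)\le5\mathcal B$.*

*Proof.* On $J$ we have $w/2\le f\le w$. If $J=(a,b)\subset(0,\infty)$, then $\frac{b-y}{b-a}\le\frac{f(y)}{f(a)}\le\frac{2w(y)}{w(a)}$, so $\operatorname{tr}(J)\le2\mathcal B$. The same holds on the negative side.

If $0\in J$, cutting $J$ at $0$ reduces the trace by $\int G_J(0,y)^2/G_J(0,0)\,dm$. This is at most $\mathcal I$, because $G_J(0,\cdot)\le G_J(0,0)$ and $G_J(0,\cdot)\le f\le w$. ∎

## 3. The tail functional

By symmetry we consider $x\in U$ with $x>0$. For $0\le y<x$ put
$$p=\min_{0\le y<x}\frac{w(y)}{x-y},\qquad\Phi_\alpha(y)=\log\frac{p\,\psi_\alpha(x,y)}{w(y)},\qquad\operatorname{tr}_\alpha(y)=\operatorname{tr}_\alpha(x,y).$$
Then $\max\Phi_0=0$ and $\partial_\alpha\Phi_\alpha=\operatorname{tr}_\alpha$. Since $\operatorname{tr}_\alpha(y)$ decreases in $y$, the maximiser $y(\alpha)$ is nonincreasing in $\alpha$.

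**Proposition 7.** *If $u_T=w$, then $\mathcal I\le T$ and $\mathcal T\le CT$.*

*Proof.* We have $\mathcal I\le\mathcal B\le T$. Choose $z\in[0,y(0)]$ with $w(z)=2w(y(0))$, or take $z=0$ if there is no such point. Then $w(z)\le2p(x-z)$. Hence $\frac{x-y}{x-z}\le\frac{2w(y)}{w(z)}$ on $(z,x)$, and
$$\operatorname{tr}_0(z)\le2T.\tag{8}$$
If $z=0$, then $\mathcal T(x)\le\operatorname{tr}_0(0)\le2T$. So assume $z>0$, in which case $w(x)\le w(z)/2$.

*Step 1: a lower bound for $T$.* Let $z=z_0\ge z_1\ge\dots\ge z_n\ge0$ and $0<\beta_1\le\dots\le\beta_n$. Put $d_i=\Phi_{\beta_i}(z_i)-\Phi_{\beta_i}(z_{i-1})-\log4$. We claim that
$$\sum_id_i/\beta_i\le T.\tag{9}$$
Start $X$ at $z$, and let $E_j$ be the event that $H_{z_j}<H_x$ and
$$\sum_{i\le j}\beta_i(H_{z_i}-H_{z_{i-1}})<\sum_{i\le j}d_i.$$
By (2), the strong Markov property and the exponential Chebyshev inequality, $\mathbb P_z(E_j)\le4^{-j}w(z)/w(z_j)$.

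Let $\sigma$ be the minimum of $T$, $H_x$ and the first $H_{z_j}$ at which $E_j$ occurs. If $H_{z_n}<H_x$ and no $E_j$ occurs, summation by parts gives $H_{z_n}\ge\sum d_i/\beta_i$. So if (9) fails, then $\sigma\le H_{z_n}$ always, and $L^0_\sigma=0$. This gives
$$u_T(z)\le w(x)+\sum_j4^{-j}w(z)<w(z),$$
a contradiction.

*Step 2: small $\alpha$.* By (8), and (9) with $n=1$, we have $\Phi_{1/T}\le3+\log4<5$ everywhere. Put $\alpha_0=e^{-6}/T$ and $\lambda_n=\lambda_n(x,y(\alpha_0))$. Since $\Phi_{\alpha_0}(y(\alpha_0))\ge0$,
$$\sum_n\log\frac{\lambda_n+1/T}{\lambda_n+\alpha_0}\le5.$$
The first term forces $\lambda_1\ge\alpha_0$. Each term is then at least $c/(T\lambda_n)$. So the part of $\mathcal T(x)$ with $\alpha\le\alpha_0$ is at most $\operatorname{tr}_0(y(\alpha_0))\le CT$.

*Step 3: large $\alpha$.* For $i\ge1$ take $\alpha_i=2^i\alpha_0$, $\beta_i=2\alpha_i$ and $z_i=z\wedge y(\alpha_i)$. Then $\Phi_{\alpha_i}(z_i)\ge\Phi_{\alpha_i}(z_{i-1})$, so
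$$d_i+\log4\ge\int_{\alpha_i}^{\beta_i}\big(\operatorname{tr}_\alpha(z_i)-\operatorname{tr}_\alpha(z_{i-1})\big)d\alpha\ge\frac{\beta_i}2\big(\operatorname{tr}_{\beta_i}(z_i)-\operatorname{tr}_{\beta_i}(z_{i-1})\big).$$
Insert this into (9), sum by parts and use (8). The result is
$$\sum_i\big(\operatorname{tr}_{\beta_i}(z_i)-\operatorname{tr}_{\beta_{i+1}}(z_i)\big)\le CT.$$
The $i$th term equals $\int_{4\alpha_{i-1}}^{4\alpha_i}\sum_n(\alpha+\lambda_n(x,z_i))^{-2}d\alpha$. This is at least a quarter of the part of $\mathcal T(x)$ over $[\alpha_{i-1},\alpha_i]$. ∎

**Proposition 8.** *Suppose that $\mu$ charges every open subinterval of $U$ and that $\mathcal I+\mathcal T<\infty$. Then $v_t\le w/4$ for $t=C(\mathcal I+\mathcal T)$.*

*Proof.* By (7) it suffices to prove $u_t\ge cw$ at such a time.

*Step 1: the origin.* Let $I=B(0,w(0)/2)$ and $G=G_I(0,\cdot)\le w$. Then $\mathbb E_0H_I\le\mathcal I$. For $\sigma\le t$,
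$$L^0_\sigma+w(X_\sigma)1_{\{\sigma<t\}}\ge L^0_{\sigma\wedge H_I}+G(X_{\sigma\wedge H_I})-G(0)1_{\{H_I>t\}}.$$
Taking expectations gives $u_{2\mathcal I}(0)\ge G(0)/2=w(0)/8$.

*Step 2: moving outwards.* Let $0\le y'<y=y(\alpha)$, and suppose $u_t(y')\ge\gamma w(y')$ with $t>0$ and $\gamma\le1$. Let $\mathbb P^\alpha$ be the weighted law in (F), with $z=y'$. We claim that
$$u_{t+s}(y)\ge\gamma w(y)\,\mathbb P^\alpha(H_{y'}\le s).\tag{10}$$
Let $\psi$ be the multiple of $\psi_\alpha(x,\cdot)$ with $\psi(y)=w(y)$. Then $\psi\le w$ on $[0,x]$. Put
$$Z=\gamma\psi(y')e^{-\alpha H_{y'}}1_{\{H_{y'}\le s\wedge H_x\}},\qquad\sigma=s\wedge H_{y'}\wedge H_x\wedge\sigma^*,$$
where $\sigma^*$ refers to the horizon $t+s$. Equality in (4) gives $u_{t+s}(y)=\mathbb E_yu_{t+s-\sigma}(X_\sigma)$.

If $\sigma$ equals $H_{y'}$ or $\sigma^*$, then
$$u_{t+s-\sigma}(X_\sigma)\ge\gamma w(X_\sigma)\ge\gamma\psi(X_\sigma)\ge\mathbb E[Z\mid\mathcal F_\sigma].$$
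Otherwise $Z=0$. Hence $u_{t+s}(y)\ge\mathbb E_yZ$, which is (10).

*Step 3: $y(\alpha)=0$ for large $\alpha$.* If $y=y(\alpha)>0$, maximality gives $|\psi'(y-)|\le\psi(y)/w(x)$. With $\delta=w(x)/2$, convexity gives $\psi\ge\psi(y)/2$ on $(y,y+\delta)\subset(0,x)$. The differential equation then gives $\frac\alpha2m(y,y+\delta)\le1/w(x)$. Since $m$ has full support, this bounds $\alpha$.

*Step 4: iteration.* Put $\Theta=\mathcal T(x)$, $\alpha_0=0$, and $\alpha_j=2^{j-2}/\Theta$ for $j\ge1$. Let $y_j=y(\alpha_j)$ and $M_j=\operatorname{tr}_{\alpha_j}(y_{j+1})-\operatorname{tr}_{\alpha_j}(y_j)$. Regrouping gives
$$\sum_{j\ge0}M_j\le\operatorname{tr}_0(y_1)+\sum_{j\ge2}\big(\operatorname{tr}_{\alpha_{j-1}}(y_j)-\operatorname{tr}_{\alpha_j}(y_j)\big).$$
The $j$th term of the last sum is at most twice the part of $\mathcal T(x)$ over $[\alpha_j,\alpha_{j+1}]$. Also $\operatorname{tr}_{\alpha_1}(y_1)\le\Theta$. This forces $\lambda_1(x,y_1)\ge\alpha_1$, and hence $\operatorname{tr}_0(y_1)\le2\Theta$. Thus $\sum M_j\le4\Theta$.

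Apply (10) to pass from $y_{j+1}$ to $y_j$, with $\alpha=\alpha_j$ and $s=2M_j+2^{2-j/2}\Theta$. By (F) and Chebyshev's inequality, or Markov's when $j=0$, the probability in (10) is at least $1-2^{-1-j/2}$. These factors have a positive product, and the times add up to at most $C\Theta$. Starting from Step 1, we obtain $u_t(y(0))\ge cw(y(0))$ for $t=C(\mathcal I+\mathcal T)$.

Finally, $w$ is strictly convex and decreasing on $U\cap[0,\infty)$. A supporting line at any $y>0$ in $U$ therefore vanishes at some $x\in U$, and for this $x$ we have $y(0)=y$. So the bound holds at every point. ∎

## 4. Holes force a delay

**Proposition 9.** *If $u_T=w$, then $\mathcal H\le CT$.*

*Proof.* Fix $x$ and $p$. Write $I_k(x,p)=(a_k,b_k)$ and $r_k=\min(x-a_k,b_k-x)$. By Lemma 4 and symmetry, it suffices to bound $\sum_k\vartheta_k$ in two cases:

* (A) $\vartheta_k=\theta(x,b_k)$;
* (B) $\vartheta_k=\theta(B(x,r_k/2))$.

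Assume $\vartheta_1>0$ and put $\theta_j=2^{-j}\vartheta_1$ for $j\ge0$. Lemma 6 gives $\theta_0\le5T$. We construct decreasing intervals $B_j$ and an affine function $\ell$, positive on $B_0$, such that
$$\mathbb E_y[\ell(X_s);s<H_{B_j}]\ge2^{-j-3}e^{-s/\theta_j}\ell(y)\qquad(y\in B_{j+1}).\tag{11}$$

In case (A), take $\ell(y)=p(y-x)$ and $B_j=(x,z_j)$, where $z_j$ is minimal with $\theta(x,z_j)=\theta_j$. The left side of (11) equals $\ell(y)\,\mathbb P_y(H_{z_j}>s\mid H_{z_j}<H_x)$. The first summand in (F) shows that this is at least $\frac12e^{-s/\theta_j}\ell(y)$.

In case (B), take $\ell\equiv pr_1$ and $B_j=B(x,(1+2^{-j})\rho_j)$, where $\rho_j$ is minimal with $\theta(B(x,\rho_j))=\theta_j$. The first eigenfunction of $B_j$, normalised to have maximum $1$, is concave. It is therefore at least $2^{-j-3}$ on $B_{j+1}$. Since $\lambda_1(B_j)\le1/\theta_j$, (11) follows.

In both cases $w-\Delta\ge\ell/2$ on $B_0$. In case (B) this follows by concavity from the values at $x\pm r_1$. Put $\varepsilon_j=\sup_{B_j}\Delta/\ell$ and $\varepsilon_{-1}=\frac12$. This sequence is nonincreasing. If $\vartheta_k\ge\theta_j$, then $B_j\subset I_k$ and $\varepsilon_j\le2^{-k}$. Hence
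$$\sum_k\vartheta_k\le\sum_j\theta_j\,\#\{k:\vartheta_k\ge\theta_j\}\le\sum_j\theta_j\log_2(1/\varepsilon_j).\tag{12}$$

Suppose $v_{t_j}-\Delta\ge\varepsilon_{j-1}\ell$ on $B_j$ with $\varepsilon_{j-1}>0$, as holds for $j=0$ and $t_0=0$. By (5) and (11),
$$v_{t_j+s}-\Delta\ge\big(2^{-j-3}e^{-s/\theta_j}\varepsilon_{j-1}-\varepsilon_j\big)\ell\quad\text{on }B_{j+1}.$$
Since $v_T=0$, this forces $\varepsilon_j>0$. The induction continues with
$$t_{j+1}=t_j+\theta_j\log^+(2^{-j-4}\varepsilon_{j-1}/\varepsilon_j).$$
Every $t_j$ is less than $T$. Therefore
$$\sum_j\theta_j\log\frac1{2\varepsilon_j}=2\sum_j\theta_j\log\frac{\varepsilon_{j-1}}{\varepsilon_j}\le2T+C\theta_0\le CT.$$
With (12), this proves the claim. ∎

Propositions 5, 7 and 9 give the lower bound in Theorem 3.

## 5. Filling the holes

We now prove the upper bound. Suppose $\mathcal I+\mathcal T+\mathcal H<\infty$. Finiteness of $\mathcal H$ implies that $\mu$ charges every open subinterval of $U$. Proposition 8 gives $t_*\le C(\mathcal I+\mathcal T)$ with $v_{t_*}\le w/4$. Put $V_t=v_{t_*+t}$.

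Fix $x\in U$ and write $\Delta=\Delta_x$, $f=w-\Delta$ and $\varepsilon(z)=\Delta(z)/|z-x|$. Since $f-\Delta$ is concave and $\Delta>0$ away from $x$, the set $J=\{\Delta<f\}$ is an interval with $x\in J\Subset U$. We have
$$V_0\le f\ \text{ on }J,\qquad V_t\le\Delta/2\ \text{ on }\partial J.$$
By Lemma 6 we may take $S=C(\mathcal I+\mathcal T+\mathcal H)$ with $t_*$, $\mathcal H$ and $\operatorname{tr}(J)$ all at most $S$. By Proposition 5(b), it suffices to show that $V_{CS}(x)=0$.

### Step 1: nested intervals

Let $\rho=\operatorname{dist}(x,\partial J)$ and $\theta_j=2^{-j}S$. Since $G_J(y,y)\ge\rho/4$ on $B(x,\rho/2)$, this ball has $m$-measure at most $4S/\rho$. Hence
$$\operatorname{tr}\big(B(x,2^{-j-1}\rho)\big)\le\theta_j.\tag{13}$$

Set $J_0=J$. For $j\ge1$, let $\rho_j$ be the largest $r\le\rho/2$ with $\theta(B(x,r))\le\theta_j$. Mark the following points:

* on each side of $x$, the farthest $z\in\bar J$ with $\theta(x,z)\le\theta_j$;
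* if $\rho_j<\rho/2$, one of the points $x\pm\rho_j$ at which $\Delta$ is largest.

Remove the marked points from $J_{j-1}$, and let $J_j$ be the component containing $x$. By (13) and Lemma 4,
$$B(x,2^{-j-1}\rho)\subset J_j,\qquad\theta(J_j)\le25\theta_j.$$

**Lemma 10.** *Fix a side of $x$, and let $z_j$ be the endpoint of $J_j$ on that side. For any $i\ge0$, with $p=f(z_i)/|z_i-x|$,*
$$\sum_{j\ge i}\theta_j\log^+\frac p{\varepsilon(z_j)}\le CS.$$

*Proof.* By construction, each $z_j$ is of one of three types.

(0) $z_j\in\partial J$. Then $z_j=z_i$ and $\varepsilon(z_j)=p$, so the term vanishes.

(1) $\theta(x,z_j)\ge\theta_j$. By concavity, $p|y-x|\le f(y)\le w(y)$ between $x$ and $z_i$. So $2^k\varepsilon(z_j)\le p$ implies $\theta(I_k(x,p))\ge\theta_j$. For a fixed $k$, the sum of $\theta_j$ over such $j$ is at most $2\theta(I_k(x,p))$. Summing over $k$ shows that these terms contribute at most $C(\mathcal H+S)$.

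(2) With $r=|z_j-x|$, we have $r\le\rho/2$, $\theta(B(x,r))\ge\theta_j$, and $\varepsilon\le\varepsilon(z_j)$ on $B(x,r)$. Put $p'=f(x)/\rho$. By concavity, $p'|y-x|\le f(y)$ on $B(x,\rho/2)$. The argument for type (1) now applies with $p'$ in place of $p$. Concavity also gives $f(z_i)\le f(x)(1+|z_i-x|/\rho)$, so $p\le2^{i+2}p'$. Replacing $p'$ by $p$ therefore costs at most $\sum_j(j+2)\theta_j\le CS$. ∎

### Step 2: exit kernels

Let $\alpha_j=1/(50\theta_j)$, so that $\alpha_j\le\lambda_1(J_j)/2$ and $\alpha_{j+1}=2\alpha_j$. For $y\in\bar J_j$ and $z\in\partial J_j$, with $H=H_{J_j}$, put
$$K_j(y,z)=\mathbb E_y[e^{\alpha_jH};X_H=z].$$
Define $\kappa_j(y)=-\alpha_j^{-1}\sum_n\log\big(1-\alpha_j/\lambda_n(x,y)\big)\in[0,2S]$. By (2),
$$\chi_j(y):=\psi_{-\alpha_j}(x,y)=|y-x|e^{-\alpha_j\kappa_j(y)}.$$
We need two estimates:
$$K_j(y,z)\le e^{2\alpha_jS}\,\mathbb P_y(X_H=z)\le e^{2\alpha_jS}f(y)/f(z),\tag{14}$$
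$$K_j(y,z)\le2^{j+6}\chi_j(y)/\chi_j(z)\qquad(y\in\partial J_{j+1}).\tag{15}$$
Estimate (14) follows from (2) and the concavity of $f$.

For (15), let $K=K_j(\cdot,z)$. It is a nonnegative solution of $K''=-\alpha_jKm$, hence concave. By (2), $K(x)\chi_j(z)$ is the value at $(x,x)$ of the Dirichlet resolvent kernel of $J_j$ at $-\alpha_j$. In terms of normalised eigenfunctions,
$$K(x)\chi_j(z)=\sum_n\frac{\varphi_n(x)^2}{\lambda_n(J_j)-\alpha_j}\le2G_{J_j}(x,x)\le2\rho.$$
Constancy of the Wronskian shows that $K/\chi_j$ decreases in $|y-x|$ on each side of $x$. At distance $r=2^{-j-2}\rho$ from $x$ we have $K\le2K(x)$ by concavity, and $\chi_j\ge r/e$ by (13). Points of $\partial J_{j+1}$ are at distance at least $r$ from $x$, so (15) follows.

### Step 3: a recursion valid at all times

Let $\gamma_j=1-2^{-j-1}$ and $\delta_j=\gamma_{j+1}-\gamma_j=2^{-j-2}$. We construct numbers $T_j(z)$ such that
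$$V_t(z)\le\Delta(z)\big(\gamma_j+e^{-\alpha_j(t-T_j(z))}\big)\qquad(z\in\partial J_j,\ t\ge0).\tag{16}$$
This holds for $j=0$ with $T_0=0$. Assume it for $j$, and let $y\in\bar J_j$. Choose an affine $\ell\ge f$ with $\ell(y)=f(y)$. By (14),
$$\mathbb E_y[f(X_t);t<H]\le\mathbb E_y[\ell(X_H);t<H]\le e^{-\alpha_j(t-2S)}f(y).$$
So (6), with $\sigma=t\wedge H$, gives
$$V_t(y)-\gamma_j\Delta(y)\le e^{-\alpha_jt}\Big(e^{2\alpha_jS}f(y)+\sum_{z\in\partial J_j}e^{\alpha_jT_j(z)}\Delta(z)K_j(y,z)\Big).\tag{17}$$
For $y\in\partial J_{j+1}$, define $T_{j+1}(y)$ by
$$e^{\alpha_jT_{j+1}(y)}=\frac3{\delta_j\Delta(y)}\max\Big\{e^{2\alpha_jS}f(y),\ \max_{z\in\partial J_j}e^{\alpha_jT_j(z)}\Delta(z)K_j(y,z)\Big\}.\tag{18}$$
The right side of (17) is then at most $\Delta(y)\delta_j\xi$, where $\xi=e^{-\alpha_j(t-T_{j+1}(y))}$. Since $\delta_j\xi\le\delta_j+\xi^2$, we obtain (16) for $j+1$.

### Step 4: the numbers $T_n$ are at most $CS$

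Fix $z_n\in\partial J_n$ and follow the maximising terms in (18) backwards. Note that $\sum_j\alpha_j^{-1}\log(3/\delta_j)\le CS$, and put $\alpha_{-1}=\alpha_0/2$. We obtain an index $0\le i\le n$ and points $z_j\in\partial J_j$, for $i\le j\le n$, such that
$$T_n(z_n)\le CS+\frac1{\alpha_{i-1}}\log\frac{f(z_i)}{\Delta(z_i)}+\sum_{j=i}^{n-1}\frac1{\alpha_j}\log\frac{\Delta(z_j)K_j(z_{j+1},z_j)}{\Delta(z_{j+1})}.\tag{19}$$
If $i=0$, the first logarithm is zero.

Write $p_j=f(z_j)/|z_j-x|$. Let $h$ be the first index for which $z_h$ and $z_i$ are on opposite sides of $x$, with $h=\infty$ if there is none. Define
$$N_j=\log\frac{p_i}{\varepsilon(z_j)}\quad(j<h),\qquad N_j=\log\frac{p_i\wedge p_h}{\varepsilon(z_j)}\quad(j\ge h).$$
Lemma 10, applied once on each side, gives $\sum_jN_j^+/\alpha_j\le CS$.

The first logarithm in (19) is $N_i$. By (15), the $j$th summand is at most
$$\frac{N_{j+1}-N_j+j+6}{\alpha_j}+\kappa_j(z_j)-\kappa_j(z_{j+1}),\tag{20}$$
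except possibly when $j=h-1$ and $p_h<p_i$. For that one step use (14), together with $p_{h-1}\ge p_i$, which holds by concavity of $f$. This gives (20) with an additional $4S$.

Summing by parts, the terms involving $N$ total at most $2\sum_jN_j^+/\alpha_j\le CS$. The terms $(j+6)/\alpha_j$ also total at most $CS$. The terms involving $\kappa$ total at most
$$2S+\sum_{i<j<n}\big(\kappa_j(z_j)-\kappa_{j-1}(z_j)\big).$$
Now $s\le-\log(1-s)\le s+s^2$ on $[0,\frac12]$, and $\lambda_k(x,z_j)\ge\max(\lambda_k(J),\alpha_j)$. So the last sum is at most
$$\sum_k\sum_j\frac{\alpha_j}{\max(\lambda_k(J),\alpha_j)^2}\le\sum_k\frac4{\lambda_k(J)}\le4S.$$
Thus $T_n\le C_1S$ for all $n$, with $C_1$ universal.

### Step 5: conclusion

Take $y=x$ in (17) and use (14). This gives
$$V_t(x)\le e^{-\alpha_j(t-(C_1+2)S)}\big(f(x)+\max_{\bar J}\Delta\big).$$
Letting $j\to\infty$ shows that $V_t(x)=0$ for $t>(C_1+2)S$. Since $x\in U$ was arbitrary, Theorem 3 is proved. ∎

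## 6. Brownian motion

### Proof of Theorem 1

The case $\mu=\delta_0$ is trivial. Otherwise let $Y\sim\mu$ and $\bar F=1-F$, and recall that $m=2\,dy$. Define the open intervals
$$K_n(q)=\big(Q(q-2^{-n}\hat q),\ Q(q+2^{-n}\hat q)\big),$$
and let $D=\sup_q|K_1(q)|>0$. Clearly $D^2\le\mathsf L$.

*Step 1: reduction to $D=1$.* We show that $D^2\le CT^*$. Suppose $u_T=w$. Let $s\le\frac12$ and $z=Q(1-s)^+$. Proposition 5(c) gives $\mathbb E(Y-z)_+^3\le3T\,\mathbb E(Y-z)_+$. Since $\bar F(z)\le s$, Hölder's inequality yields $\mathbb E(Y-z)_+^3\le s(3T)^{3/2}$. Hence $Q(1-s/2)\le z+C\sqrt T$. Together with $|Q(\frac12)|\le\sqrt{2T}$ and the mirror estimate, this gives $D\le C\sqrt T$.

We may therefore assume $D<\infty$, and by scaling $D=1$. By Theorem 3 it suffices to prove
$$\mathcal I\le C,\qquad\mathcal H+1\asymp\mathsf L,\qquad\mathcal T+1\asymp\mathsf M+1.$$
We treat tails on the right only. Reflection changes the convention for quantiles, which alters them by at most $1$.

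Put $\xi(s)=Q(1-(s\wedge\frac12))$. Then $\xi(s)\le\xi(s/2)\le\xi(s)+1$, and similarly on the left. Since $\mu$ is centred, it follows that $|Q(\frac12)|\le C$ and $\mathcal I=\mathbb EY^2\le C$. It also follows that $\bar F(y+C)\le\bar F(y)/2$ for $y\ge0$. Consequently
$$w(y)\le C\bar F(y)\quad(y\ge0),\qquad\mathcal B\le C.\tag{21}$$

*Step 2: $\mathcal H\le C\mathsf L$.* Fix $x$ and $p$, and put $q=F(x)$. Lemma 6 gives $|I_1|\le C$. We have $|x-Q(q)|\le1$, and
$$f(y)=\min\{\mathbb E[Y-y;Y>x],\ \mathbb E[y-Y;Y\le x]\}\le\hat q\,(C+|y-x|).$$
On $I_1$ we have $p|y-x|\le w\le2f$, so $p\le C\hat q/|I_1|$.

If $y\in I_k$, the definition of $\Delta_x$ gives $|F(\frac{x+y}2)-q|\le2^{1-k}p$. Hence $|I_{k_0+n}|\le2|K_n(q)|$ for all $n\ge1$, for some $k_0\le C+\log_2^+(1/|I_1|)$. Since $\theta(I)=2|I|^2/\pi^2$, we obtain
$$\sum_k\theta(I_k)\le k_0|I_1|^2+4\mathsf L\le C\mathsf L.$$

*Step 3: $\mathsf L\le C(\mathcal H+1)$.* Fix $q$ and $N$ with $K_N=K_N(q)$ nonempty, and choose $x\in K_N$. For $n\le N$ we have $\Delta_x(y)\le2^{1-n}\hat q|y-x|$ on $K_n$. On $K_1$ we have $w\ge\frac12\hat q\operatorname{dist}(\cdot,\partial K_1)$. Therefore
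$$x+\tfrac12(K_n-x)\subset I_{n-2}(x,\hat q/2)\qquad(3\le n\le N).$$
Sum the squared lengths and take the supremum over $N$ and $q$.

*Step 4: tail radii.* Fix $x>0$ in $U$, with $p$ as in Section 3. Put
$$r_n=\max\{x-y:\ 0\le y<x,\ w(y)\le2^np(x-y)\},\qquad\mathsf R(x)=\sum_{n\ge1}r_n^2/n^2.$$
For $n\ge0$,
$$x-\xi(2^np)-C\le r_n\le2\big(x-\xi(2^np)\big)+C.\tag{22}$$
The lower bound follows from (21) at $y=\xi(2^np)+C$. The upper bound follows from $w(y)\ge\frac{x-y}2\bar F(\frac{x+y}2)$.

The upper bound with $n=0$ gives $x\ge\xi(p)-C$. The inequality $p(x-y)\le w(y)\le Cp$ at $y=\xi(p)+C$ gives $x\le\xi(p)+C$, after enlarging $C$. Hence
$$r_n\le2\big(\xi(p)-\xi(2^np)\big)+C\le Cn\qquad(n\ge1).$$

Conversely, let $s\le\frac12$. If $x=\xi(s)-1$ is positive, then $x\in U$ and $p\ge s$, so (22) gives $r_n\ge\xi(s)-\xi(2^ns)-C$. If it is not positive, then $\xi(s)-\xi(2^ns)\le C$. Taking both tails into account, $\sup_x\mathsf R(x)+1\asymp\mathsf M+1$.

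*Step 5: $\mathcal T(x)+1\asymp\mathsf R(x)+1$.* Put $\alpha=k^2/2$, $d_k=x-y(\alpha)$ and $\zeta=-\Phi_0\ge0$. With $\Lambda(s)=\log(\sinh s/s)$,
$$h(k):=\max\Phi_\alpha=\max_y\big(\Lambda(k(x-y))-\zeta(y)\big),\qquad s/2-2\le\Lambda(s)\le s.$$
The function $h$ is convex, and $h'(k)\asymp\min(d_k,kd_k^2)$ almost everywhere. The eigenvalues of an interval of length $d$ are $\pi^2n^2/(2d^2)$, so
$$\mathcal T(x)\asymp\int_0^\infty\min(kd_k^4,\ d_k/k^2)\,dk.$$

The bound $r_n\le Cn$ gives $\zeta(y)\ge2k_*(x-y)-1$ for a universal $k_*>0$. For $k\le k_*$ it follows that $d_k\le C$ and $h(k)\le1$. For $k\ge k_*$, the integrand is comparable to $h'(k)/k^2$ when $kd_k\ge1$, and both are at most $Ck^{-3}$ otherwise. Integration by parts now gives
$$\mathcal T(x)+1\asymp1+\int_{k_*}^\infty h(k)k^{-3}dk.$$
With $N$ ranging over $1,2,4,\dots$, the definition of $r_N$ gives
$$\tfrac12\sum_NN1_{\{kr_N\ge8N\}}\le h(k)\le kr_1+\sum_N(kr_{2N}-N\log2)^+.$$
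Integrate these bounds and use $r_N\le CN$. We obtain
$$\mathcal T(x)+1\asymp1+\sum_Nr_N^2/N\asymp1+\mathsf R(x).$$
This proves Theorem 1. ∎

### Proof of Corollary 2

Compact support makes $\mathsf M$ finite, so $T^*<\infty$ exactly when $\mathsf L<\infty$. Since $\mu(K_n(q))\le2^{-n}$, the hypothesis of part 1 makes $|K_n(q)|$ decay geometrically, uniformly in $q$.

For part 2, let constants depend on $V$, and use
$$\sum_n|K_n(q)|^2=\int_0^22r\,\#\{n:|K_n(q)|>r\}\,dr.$$
Every subinterval of $[-1,1]$ of length $r$ has mass at least $cre^{-V(r/4)}$. So the count is at most $C(1+|\log r|+V(r/4))$, uniformly in $q$. On the other hand, $\mu(-r,r)\le Ce^{-V(r)}$ for $r\le1$, so at $q=\frac12$ the count is at least $V(r)-C$. ∎

## References

1. S. Ankirchner, S. Engelhardt, A. Fromm, G. dos Reis, *The Skorokhod embedding problem for inhomogeneous diffusions*, arXiv:1810.05098.
2. S. Ankirchner, D. Hobson, P. Strack, *Finite, integrable and bounded time embeddings for diffusions*, Bernoulli 21 (2015), 1067–1088.
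3. S. Ankirchner, P. Strack, *Skorokhod embeddings in bounded time*, Stoch. Dyn. 11 (2011), 215–226.
4. J. R. Baxter, R. V. Chacon, *Compactness of stopping times*, Z. Wahrsch. Verw. Gebiete 40 (1977).
5. E. Bayraktar, T. Bernhardt, *On the continuity of the Root barrier*, arXiv:2010.14695.
6. E. Bayraktar, X. Zhang, Z. Zhou, *Transport plans with domain constraints*, arXiv:1804.04283.
7. Y. Belaud, A. Shishkov, *Long-time extinction of solutions of some semilinear parabolic equations*, arXiv:0805.2314.
8. A. M. G. Cox, J. Obłój, N. Touzi, *The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach*, Probab. Theory Related Fields 173 (2019).
9. A. M. G. Cox, J. Wang, *Root's barrier: construction, optimality and applications to variance options*, Ann. Appl. Probab. 23 (2013), 859–894.
10. R. Eldan, *Skorokhod embeddings via stochastic flows on the space of Gaussian measures*, arXiv:1303.3315.
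11. P. Gassiat, H. Oberhauser, C. Z. Zou, *A free boundary characterisation of the Root barrier for Markov processes*, arXiv:1905.13174.
12. K. Itô, H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.
13. J. T. Kent, *Eigenvalue expansions for diffusion hitting times*, Z. Wahrsch. Verw. Gebiete 52 (1980).
14. D. H. Root, *The existence of certain stopping times on Brownian motion*, Ann. Math. Statist. 40 (1969), 715–718; H. Rost, *Skorokhod stopping times of minimal variance*, Séminaire de Probabilités X (1976).
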